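\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exm}[thm]{Example}
\newtheorem{obs}[thm]{Observation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sim}{\mathcal{P}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Env}{\operatorname{Env}}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\cd}{\operatorname{cd}}

\begin{document}

\title{The swiss-cheese operad and compression bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine what the swiss-cheese operad generates in all genera. The derived modular envelope of its cyclic framed version consists of the classifying spaces of the mapping class groups of three-dimensional compression bodies. The ribbon graph theorem and the handlebody theorem are the two extreme cases. We compute the virtual cohomological dimension of each of these groups and decide which of them are virtual duality groups. Duality is known in both extreme cases, but it fails for most of the mixed ones.
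\end{abstract}

\maketitle

\section*{Introduction}

Zwiebach's open-closed string field theory \cite{Zw} involves bordered surfaces of every genus. Kajiura and Stasheff \cite{KS} extracted the notion of OCHA from its tree level, where only spheres and discs occur. Hoefel \cite{Hoe} placed OCHA inside Voronov's swiss-cheese operad \cite{Vo} by means of the strata of compactified configuration spaces, which are labelled by partially planar trees. The genus zero picture is now well understood. In particular, the spectral sequence of these strata is analysed in \cite{HL}, and the operad is not formal \cite{Li}.

We ask what this structure generates when trees are replaced by arbitrary graphs. In operadic terms, we ask for the derived modular envelope of the swiss-cheese operad. The answer is known for each colour alone. The open part is the associative operad, whose envelope is made of the moduli spaces of bordered surfaces; this is Costello's form \cite{Co} of the ribbon graph decomposition. The closed part is the framed little discs operad, and Giansiracusa \cite{Gi} proved that its envelope is made of the classifying spaces of handlebody groups. In both cases the groups that occur are virtual duality groups, by theorems of Harer \cite{Har} and of Petersen and Wade \cite{PW}.

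When the colours interact, one obtains \emph{compression bodies}. Such a $3$-manifold $C$ is made by attaching $1$-handles to $F\times[0,1]$, where $F$ is a possibly disconnected surface, or to a ball if $F$ is empty. The open strings sweep out $F$ and the closed strings travel through the handles. We call $C$ \emph{bordered} if $F$ has no closed component. Let $\Sigma$ be the exterior boundary of $C$ and let $\Gamma(C)$ be the mapping class group of $C$. Let $r$ be the number of independent loops formed by the handles, and let $k_+$ be the number of components of $F$ of positive genus. Precise definitions are given in sections \ref{cyclic}--\ref{bodies}. We prove:

\begin{thm*}
\begin{enumerate}
\item The derived modular envelope of the cyclic framed swiss-cheese operad is homotopy equivalent, over stable surfaces and compatibly with gluing, to
\[ \coprod_C B\Gamma(C), \]
where $C$ runs over the diffeomorphism types of bordered compression bodies.
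\item Suppose that $\Sigma$ is not a disc, has genus $g$, and has $b\geq1$ boundary circles, of which $f$ carry no legs. Then
\[ \operatorname{vcd}\Gamma(C)=\begin{cases}4g+2b-f-k_+-4&\text{if } r\geq1,\\ 4g+2b-f-k_+-3&\text{if } r=0.\end{cases} \]
\item $\Gamma(C)$ is a virtual duality group if and only if $r\leq 1$ or every component of $F$ is a disc.
\end{enumerate}
\end{thm*}

Thus the Petersen--Wade theorem does not survive the introduction of open strings. For instance, the mapping class group of a genus three handlebody relative to a primitive annulus in its boundary is not a virtual duality group (Example \ref{example}).

The proof of (1) follows the strategy of \cite{Gi}. It combines the contractibility of disc complexes \cite{Mc,Cho} with that of arc complexes \cite{Har,Hat}. Parts (2) and (3) take the purely open and purely closed cases as input and need two further ideas. One is a cohomology class, built from parallel open strings, that misses every collision of closed strings. The other is an induction that cuts $C$ along parallel copies of one vertical rectangle.

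Sections \ref{cyclic} and \ref{envelope} set up the operad and its envelope. Section \ref{bodies} treats compression bodies and their disc systems, and section \ref{identification} proves (1). In section \ref{spectral} we study a spectral sequence with a single row and deduce (2) and (3). A lemma on arcs is left to the Appendix.

\subsection*{Notation and Conventions}

Manifolds are compact and oriented, except for configuration spaces and covering spaces. Topological terms applied to a poset refer to its realization, and a simplicial complex is identified with its poset of simplices. We use three facts about posets.

\begin{enumerate}
\item[(P1)] A poset map $\phi\colon P\to P'$ is an equivalence if every $\phi^{-1}(P'_{\geq y})$ is contractible. A poset self-map $\rho$ with $\rho(x)\leq x$ is homotopic to the identity \cite[1.3, 1.6]{Qu}.
\item[(P2)] If $R\subset P\times P'$ is closed downwards and all fibres of both projections are contractible, then $P\simeq P'$ \cite[1.8]{Qu}.
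\item[(P3)] Let $U$ be a set of simplices of a finite dimensional complex $X$ which is closed upwards. If every simplex not in $U$ has a contractible link, then $U\simeq X$.
\end{enumerate}
To see (P3), delete the simplices outside $U$ from the poset $X$ in order of increasing dimension. Each is minimal when it is deleted, and the elements above it form its link.

A group $G$ is a \emph{duality group} of dimension $n$ if it is of type FP and $H^i(G;\Z G)$ vanishes for $i\neq n$ and is torsion-free for $i=n$. An extension of duality groups is a duality group, and the dimensions add. Among torsion-free groups, the property and the dimension are unchanged on passing to a subgroup or overgroup of finite index. For $G$ of type FP, $\cd G$ is the largest $i$ with $H^i(G;\Z G)\neq0$. See \cite{BE} and \cite[Ch.~VIII]{Br}. We also need the following two results.

\begin{enumerate}
\item[(H)] (Harer \cite{Har}.) The mapping class group of a genus $g$ surface with $b\geq1$ boundary circles fixed pointwise, other than the disc, is a duality group with free abelian dualizing module. Its dimension is $4g+2b-4$ if $g>0$, and $2b-3$ if $g=0$.
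\item[(PW)] (Petersen--Wade \cite[Theorem A]{PW}; the dimension is due to Hirose \cite{Hi}.) If $2g-2+b+p>0$, the mapping class group of a genus $g$ handlebody with $b$ marked discs and $p$ marked points is a virtual duality group. When $b+p>0$, its dimension is $4g+2b+p-4$ if $g>0$, and $2b+p-3$ if $g=0$.
\end{enumerate}

\section{The cyclic swiss-cheese operad}\label{cyclic}

An \emph{open-closed surface} is a connected surface $\Sigma$ with labelled and parametrized \emph{legs} of two colours. A \emph{closed leg} is a boundary circle. The other boundary circles are the \emph{outer circles}, and the \emph{open legs} are disjoint intervals in them. What remains of the outer circles is the \emph{free boundary}. An outer circle without legs is a \emph{free circle}.

We write $\Mod(\Sigma)$ for the group of isotopy classes of orientation preserving diffeomorphisms that fix the legs pointwise. We call $\Sigma$ \emph{stable} if it has more than $2\chi(\Sigma)$ open legs. Capping the closed legs with discs gives a surface $\widehat\Sigma$.

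\begin{defi}
A \emph{swiss-cheese surface} is a planar open-closed surface with at most one outer circle, which is either stable or an annulus bounded by a closed leg and a free circle. The \emph{cyclic framed swiss-cheese operad} $\SC$ consists of the groupoids of swiss-cheese surfaces and mapping classes. Its compositions are those gluings of two surfaces along a leg whose result is again a swiss-cheese surface.
\end{defi}

For a sphere with $p+1$ closed legs, $B\Mod(\Sigma)$ is the arity $p$ space of the framed little discs operad. For a disc with $p$ closed legs and $q+1$ open legs, it is a component of the swiss-cheese space of $p$ discs and $q$ half-discs, with a framing on each disc. So $\SC$ is Voronov's operad, with framings added and with no leg singled out as the output. As in \cite{Zw}, we keep the discs that have no open legs. A version with cyclic symmetry in the open colour only appears in \cite{CW}.

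A \emph{curve} in $\Sigma$ is an isotopy class of simple closed curves that neither bound a disc nor are parallel to a closed leg. It may be parallel to an outer circle. An \emph{arc} is an isotopy class of properly embedded arcs, with ends on the free boundary, that do not cut off a disc containing at most one open leg. A \emph{system} is a possibly empty set of disjoint curves and arcs. A system of curves is a \emph{multicurve}. Cutting along a system produces open-closed surfaces, its \emph{pieces}, in which the curves have become closed legs and the arcs have become open legs.

\begin{defi}
A \emph{decomposition} of a stable surface $\Sigma$ is a system whose pieces are all swiss-cheese surfaces. The decompositions form a poset $\Dec(\Sigma)$ under inclusion.
\end{defi}

\begin{obs}
Let $\Sigma$ be a disc with $p$ closed legs and $q+1$ open legs. Then every system is a decomposition. The dual graphs identify the $\Mod(\Sigma)$-orbits in $\Dec(\Sigma)$ with the partially planar trees of \cite{Hoe} having the given order of planar leaves. Curves give the spatial edges and arcs give the planar ones.
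\end{obs}

\section{The modular envelope}\label{envelope}

Consider connected graphs with open and closed edges and legs, whose vertices have the types of swiss-cheese surfaces. They form a category $\mathcal G$, generated by isomorphisms and by the edge contractions that correspond to compositions in $\SC$. These are the contractions of edges with distinct endpoints, except for closed edges that join two discs.

For $G\in\mathcal G$, let $\SC(G)$ be the groupoid of surfaces glued from swiss-cheese surfaces according to $G$. Its morphisms are the mapping classes that preserve the decomposition and induce the identity of $G$. Its classifying space is the product of the spaces of operations at the vertices, balanced over one circle of rotations for each closed edge. As in \cite{Co,Gi}, the envelope is a homotopy colimit over graphs.

\begin{defi}
The \emph{derived modular envelope} of $\SC$ is
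\[ \Env(\SC)=\operatorname*{hocolim}_{G\in\mathcal G}\,B\SC(G). \]
Its compositions are induced by joining legs of graphs.
\end{defi}

By Thomason's theorem \cite{Th}, $\Env(\SC)$ is the classifying space of the Grothendieck construction. The objects of that category are pairs $(\Sigma,\delta)$ with $\delta\in\Dec(\Sigma)$. A morphism $(\Sigma,\delta)\to(\Sigma',\delta')$ is a mapping class $h$ with $h(\delta)\supset\delta'$. The part of the envelope that lies over a stable surface $\Sigma$ is therefore
\begin{equation}\label{borel}
\Env(\SC)_\Sigma\simeq E\Mod(\Sigma)\times_{\Mod(\Sigma)}|\Dec(\Sigma)|.
\end{equation}
Our task is to find the homotopy type of $\Dec(\Sigma)$.

\section{Compression bodies}\label{bodies}

Let $\sigma$ be a multicurve in an open-closed surface $\Sigma$. Attach $2$-handles to $\widehat\Sigma\times[0,1]$ along $\sigma\times\{0\}$, and fill the resulting boundary spheres with balls. We obtain an irreducible $3$-manifold $C_\sigma$. Its boundary consists of the exterior boundary $\widehat\Sigma\times\{1\}$, the vertical boundary $\partial\widehat\Sigma\times[0,1]$, and the \emph{inner boundary} $F=F_1\sqcup\dots\sqcup F_k$. The $F_i$ are the capped pieces of $\sigma$ that are not spheres.

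Let $r$ be the first Betti number of the dual graph of $\sigma$. Let $N_\sigma\subset\pi_1\Sigma$ be the normal closure of $\sigma$ and the closed legs. Then
\[ \pi_1C_\sigma=\pi_1\Sigma/N_\sigma=\pi_1F_1*\dots*\pi_1F_k*\Z^{*r}. \]

\begin{defi}
A \emph{compression body} $C$ on $\Sigma$ is a manifold $C_\sigma$, where two of them are identified if they have the same subgroup $N=N_\sigma$. It is \emph{bordered} if $F$ has no closed component, or equivalently if $\pi_1\Sigma/N$ is free. The group $\Gamma(C)$ is the stabilizer of $N$ in $\Mod(\Sigma)$.

A \emph{meridian} of $C$ is a curve that lies in $N$. The multicurves of meridians form a simplicial complex $\D(C)$. A multicurve $\tau$ is \emph{simple} if $N_\tau=N$. The simple multicurves form a poset $\Sim(C)$.
\end{defi}

From now on all compression bodies are bordered, so their underlying manifolds are handlebodies. The next lemma is standard; compare \cite[\S2]{BV} for closed $\Sigma$.

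\begin{lem}\label{standard}
Every multicurve of meridians is contained in a simple one. If $\tau$ is simple, the identity of the exterior and vertical boundaries extends to a diffeomorphism $C_\tau\to C$, which is unique up to isotopy.
\end{lem}

\begin{proof}
Let $\tau$ be a multicurve of meridians. Dehn's lemma and irreducibility embed $C_\tau$ in $C$. If $N_\tau\neq N$, this embedding is not $\pi_1$-injective. By van Kampen's theorem and the loop theorem, the inner boundary of $C_\tau$ then compresses in the complement of $C_\tau$. This gives a new meridian disjoint from $\tau$, and we repeat.

If $N_\tau=N$, the embedding is a $\pi_1$-isomorphism. Each component of the complement is then attached along one inner boundary component of $C_\tau$, which carries its fundamental group. So the component is a product \cite[Theorem 10.2]{He}.

Finally, a diffeomorphism of $C$ that fixes the exterior and vertical boundaries acts trivially on the fundamental groupoid based on them. It is therefore isotopic to the identity on $F$, and then on the handlebody $C$.
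\end{proof}

Thus $F$ and $r$ depend only on $N$, and $\Gamma(C)$ is the mapping class group of $C$ with its boundary structure.

Let $\tau$ be a multicurve of meridians. Extending it to a simple one shows that its discs cut $C$ into bordered compression bodies $C_v$ on the pieces $\Sigma_v$. Each $\pi_1C_v$ is a free factor of $\pi_1C$, so a curve in $\Sigma_v$ is a meridian of $C$ exactly when it is a meridian of $C_v$. Hence
\begin{equation}\label{link}
\text{the link of $\tau$ in $\D(C)$ is the join of the complexes $\D(C_v)$.}
\end{equation}

\begin{lem}\label{discs}
If the empty multicurve is not simple, then $\D(C)$ is contractible.
\end{lem}

\begin{proof}
A meridian parallel to an outer circle is a cone point. So we may assume there is none, and then no $F_i$ is a disc. We argue by induction on the number of closed legs.

Suppose there are no closed legs. Then $\Sigma$ is an incompressible subsurface of $\partial C$, and $\D(C)$ is a nonempty full subcomplex of the disc complex of the handlebody $C$. Put two of its discs in minimal position, and surger one along an outermost subdisc of the other. The resulting essential discs again have their boundaries in $\Sigma$. A nonempty full subcomplex that is closed under this surgery is contractible, by Cho's version \cite[Theorem 4.2]{Cho} of McCullough's theorem \cite{Mc}. (If $C$ is a solid torus, there is only one disc.)

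In general, let $\D^e\subset\D(C)$ be spanned by the meridians that are not null-homotopic in $\widehat\Sigma$. It is the full preimage of the complex of meridians of $\widehat\Sigma$ under the map that forgets the closed legs. When one puncture is forgotten, the fibres of the map of curve complexes, defined on the curves that stay essential and non-peripheral, are trees \cite{KLS}. The only case not covered there is the first puncture of a closed torus, where the map is an isomorphism. So $\D^e$ is contractible by the previous paragraph.

Let $U$ be the set of simplices that have a vertex in $\D^e$. It retracts onto $\D^e$ by (P1). A simplex outside $U$ consists of curves bounding discs in $\widehat\Sigma$, each containing at least two caps. Its outermost piece has the same capped surface and fewer closed legs. By \eqref{link} and induction, its link is contractible. Now (P3) gives $\D(C)\simeq U\simeq\D^e$.
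\end{proof}

\begin{prop}\label{simple}
The poset $\Sim(C)$ is contractible.
\end{prop}

\begin{proof}
If the empty multicurve is simple, it is a least element. Otherwise $\D(C)$ is contractible, and $\Sim(C)$ is closed upwards in it. If $\tau$ is not simple, then the empty multicurve is not simple for at least one of the $C_v$. So the link of $\tau$ is contractible by \eqref{link} and Lemma \ref{discs}. Apply (P3).
\end{proof}

\section{The envelope and compression bodies}\label{identification}

We use Harer's theorem on arc complexes in the form given by Hatcher \cite{Hat}: \emph{if an open-closed surface has an outer circle, and has positive genus or a second outer circle, then its complex of arcs is contractible.} To match Hatcher's statement, collapse each component of the free boundary to a marked point.

\begin{lem}\label{filling}
Let $P$ be a surface with an outer circle, which is stable or a swiss-cheese surface. The poset of systems of arcs that cut $P$ into swiss-cheese surfaces is contractible.
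\end{lem}

\begin{proof}
If $P$ is a swiss-cheese surface, the empty system is a least element. Otherwise the arc complex of $P$ is contractible, and our poset is closed upwards in it. A system outside our poset has a piece of positive genus or with two outer circles. Its link is a join in which the arc complex of that piece is a factor, so the link is contractible. Apply (P3).
\end{proof}

Write a decomposition as $\delta=(\sigma,\alpha)$, where $\sigma$ is the set of its curves and $\alpha$ is the set of its arcs. A piece of $\sigma$ without outer circles contains no arcs, so it is planar. Therefore $C(\delta):=C_\sigma$ is bordered.

\begin{thm}\label{main1}
Let $\Sigma$ be stable. The assignment $\delta\mapsto C(\delta)$ is a $\Mod(\Sigma)$-equivariant homotopy equivalence from $\Dec(\Sigma)$ to the discrete set of bordered compression bodies on $\Sigma$. Consequently
\[ \Env(\SC)_\Sigma\simeq\coprod_{C}B\Gamma(C), \]
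with one summand for each $\Mod(\Sigma)$-orbit. These equivalences are compatible with gluing.
\end{thm}

\begin{proof}
Suppose $\delta\subset\delta'$. A curve of $\delta'$ that is not in $\delta$ lies in a swiss-cheese piece of $\delta$. It bounds a disc once the closed legs of that piece are capped, so it is a meridian of $C(\delta)$. Hence $C(\delta')=C(\delta)$, and $\Dec(\Sigma)$ is the disjoint union of the subposets $\Dec_C=\{\delta: C(\delta)=C\}$.

Fix $C$, and consider $\phi\colon\Dec_C\to\Sim(C)$, $(\sigma,\alpha)\mapsto\sigma$. The pieces of a simple $\sigma$ are spheres with holes and the surfaces $F_i$ with holes. The fibre $\phi^{-1}(\sigma)$ is thus a product of posets as in Lemma \ref{filling}, one for each $F_i$. It is contractible.

Now let $(\sigma',\alpha)\in\Dec_C$ with $\sigma'\supset\sigma$. The $F_i$ are $\pi_1$-injective in $C$, so each curve of $\sigma'\setminus\sigma$ bounds a disc in its capped piece of $\sigma$. That disc misses $\alpha$, because arcs end on the free boundary. Erasing these curves therefore only glues trees of spheres with holes to the other pieces, and $(\sigma,\alpha)$ is again a decomposition.

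By (P1), the map $(\sigma',\alpha)\mapsto(\sigma,\alpha)$ retracts $\phi^{-1}(\Sim(C)_{\geq\sigma})$ onto $\phi^{-1}(\sigma)$. By (P1) again, $\phi$ is an equivalence. So $\Dec_C$ is contractible by Proposition \ref{simple}, and the formula for the envelope follows from \eqref{borel}.

When two legs are joined, the new subgroup $N$ is the normal closure of the old ones. So $\delta\mapsto C(\delta)$ commutes with gluing. Compression bodies are glued along a disc for a closed leg, and along a vertical rectangle for an open leg.
\end{proof}

\begin{obs}
If $\Sigma$ has no outer circles, then $C$ is a handlebody, as in \cite{Gi}. If there are no closed legs and $C=\Sigma\times[0,1]$, then $\Gamma(C)=\Mod(\Sigma)$, as in \cite{Co}.

In general, the map $\Env(\SC)_\Sigma\to B\Mod(\Sigma)$ is a covering space up to homotopy, with one sheet for each bordered compression body. An annulus with two outer circles has exactly two sheets, according to whether or not its core is a meridian. They are the two sides of the Cardy relation.
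\end{obs}

\section{The spectral sequence of the simple multicurves}\label{spectral}

In this section $\Sigma$ has nonempty boundary and is not a disc. It is convenient to forget the legs, to regard every boundary circle as an outer circle, and to fix all of them pointwise. Each closed leg then bounds a new disc component of $F$. This does not change $N$, $r$ or $k_+$. After this change, let $k$ be the number of components of $F$, let $k_0$ be the number of discs among them, and put
\[ d=3(r+k-1)-k_0 . \]

Let $\Gamma_\partial$ be the stabilizer of $N$ in the torsion-free group $\Mod(\Sigma,\partial\Sigma)$. By Lemma \ref{standard} we can restrict its elements to $F$, and we obtain an exact sequence
\begin{equation}\label{KQ}
1\longrightarrow K\longrightarrow\Gamma_\partial\longrightarrow Q=\prod_i\Mod(F_i,\partial F_i)\longrightarrow1 .
\end{equation}
The stabilizer of any simple multicurve already maps onto $Q$, since a mapping class of $F_i$ can be chosen to fix the caps. The group $K=K(C)$ is the mapping class group of the handlebody $C$ relative to its inner and vertical boundaries. We write $P_m(F_i)=\pi_1\Conf(F_i,m)$ for the pure braid group.

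\begin{prop}\label{row}
The group $K$ is of type FP. The groups $H^i(K;\Z K)$ vanish for $i<d$, and $H^d(K;\Z K)$ is torsion-free.
\end{prop}

\begin{proof}
Let $\sigma$ be simple, with $e$ curves. Its pieces are the $F_i$ with $m_i$ holes, together with $v$ spheres having $n_1,\dots,n_v\geq3$ holes. We have
\begin{equation}\label{count}
\sum_i m_i+\sum_j n_j=2e,\qquad e-v=r+k-1 .
\end{equation}
Let $K^0_\sigma\subset K$ be the subgroup that fixes each curve of $\sigma$ and its two sides. The cutting and Birman sequences \cite{FM} give
\begin{equation}\label{stab}
1\to\Z^e\to K^0_\sigma\to\prod_iP_{m_i}(F_i)\times\prod_j\operatorname{PMod}(S^2,n_j)\to1 .
\end{equation}

The factors on the right are iterated extensions of finitely generated free groups, so they are duality groups. The dimension of $\operatorname{PMod}(S^2,n)$ is $n-3$. The dimension of $P_m(F_i)$ is $m$ if $F_i$ is not a disc. If $F_i$ is a disc, then $m_i\geq 1$ and the dimension is $m_i-1$. By \eqref{count}, $K_\sigma^0$ is a duality group of dimension $3e-k_0-3v=d$.

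The group $K$ acts on the contractible, finite dimensional complex $|\Sim(C)|$. The stabilizer $K_c$ of a chain $c$ contains $K^0_\sigma$ with finite index, where $\sigma$ is the largest element of $c$. So $K_c$ is a duality group of dimension $d$.

There are finitely many $\Mod(\Sigma,\partial\Sigma)$-orbits of multicurves, and a mapping class that takes one simple multicurve to another preserves $N$. So $\Gamma_\partial$ has finitely many orbits on $\Sim(C)$. The stabilizers map onto $Q$, so $K$ has the same orbits. Hence $K$ acts cocompactly, and it is of type FP \cite[Proposition 1.1]{Br2}.

The equivariant spectral sequence \cite[Ch.~VII]{Br} reads
\begin{equation}\label{ss}
E_1^{p,q}=\prod_{c}H^q(K_c;\Z K)\ \Longrightarrow\ H^{p+q}(K;\Z K),
\end{equation}
where $c$ runs over representatives of the orbits of $p$-simplices. It is concentrated in the row $q=d$, and that row is torsion-free. The remaining statements follow, with $H^d(K;\Z K)=\ker(E_1^{0,d}\to E_1^{1,d})$.
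\end{proof}

\subsection{A class that misses all collisions}

\begin{prop}\label{class}
If some component of $F$ is not a disc, then $H^d(K;\Z K)\neq0$.
\end{prop}

\begin{proof}
Say $F_1$ is not a disc. Slide the handles of $C$ so that one handle joins $F_1$ to each other $F_i$, and the remaining $r$ handles have both feet on $F_1$. Their belt circles form a simple multicurve $\sigma$ with $e=r+k-1$. It is minimal in $\Sim(C)$ by \eqref{count}. The surface $F_1$ has $m=2r+k-1$ holes, and each other $F_i$ has one hole.

The $F_i$ are parallelizable, so their framed pure braid groups split as products. Hence \eqref{stab} splits as
\[ K^0_\sigma\cong P\times A,\qquad P=P_m(F_1),\qquad A=\Z^e\times\prod_{i>1}\pi_1F_i . \]
Here $A$ is a duality group of dimension $d-m$. If $m=0$, then $K$ is trivial and $d=0$, so assume $m>0$.

Choose a properly embedded arc $a\subset F_1$ with connected complement, and a simple closed curve $c$ that crosses it once. Take disjoint parallel copies $a_1,\dots,a_m$ of $a$ and $c_1,\dots,c_m$ of $c$. The cube
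\[ Y=a_1\times\dots\times a_m\subset\Conf(F_1,m) \]
is a properly embedded contractible submanifold of codimension $m$. Its Thom class with local coefficients in $\Z P$, normalized by a choice of lift of $Y$ to the universal cover, gives an element
\[ y\in H^m(\Conf(F_1,m);\Z P)=H^m(P;\Z P). \]
The augmentation $\Z P\to\Z$ takes $y$ to the ordinary Thom class. That class has value $\pm1$ on the torus $c_1\times\dots\times c_m$, which meets $Y$ transversally in one point. So $y\neq0$.

Let $H\subset P$ be the stabilizer of a curve that bounds a disc containing at least two of the $m$ points. The group $H$ is carried by configurations obtained by inserting those points into a little disc, and this disc may be taken arbitrarily small. Once its diameter is less than the distance between the arcs $a_j$, such configurations miss $Y$. Hence $y$ restricts to zero on $H$.

Choose $0\neq w\in H^{d-m}(A;\Z A)$, and put $x^0=y\times w\in H^d(K^0_\sigma;\Z K^0_\sigma)$. It is nonzero by the K\"unneth formula, as both factors lie in torsion-free groups.

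Let $\sigma'\supsetneq\sigma$ be simple. Each new curve bounds a disc in $F_1$ containing at least two holes, and distinct new curves enclose distinct sets of holes. So $K^0_\sigma\cap K_{\sigma'}$ fixes each new curve, and it lies in a subgroup $H\times A$ with $H$ as above. Therefore $x^0$ restricts to zero on it.

Let $x\in H^d(K_\sigma;\Z K)$ be the corestriction of the image of $x^0$ in $H^d(K^0_\sigma;\Z K)$. It is nonzero, because corestriction induces the Shapiro isomorphism
\[ H^d(K^0_\sigma;\Z K^0_\sigma)\cong H^d(K_\sigma;\Z K_\sigma) \]
and $\Z K_\sigma$ is a direct summand of $\Z K$. By the double coset formula, $x$ restricts to zero on $K_\sigma\cap K_{\sigma'}$ for every $\sigma'\supsetneq\sigma$.

Since $\sigma$ is minimal, these pairs account for all edges of $|\Sim(C)|$ at $\sigma$. So the element of $E_1^{0,d}$ that equals $x$ on the orbit of $\sigma$, and zero on the other orbits, is a nonzero cocycle in \eqref{ss}.
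\end{proof}

\subsection{The cohomological dimension}

Write $t^+=\max(t,0)$.

\begin{prop}\label{dimension}
$\cd K=d+(r-1)^+$.
\end{prop}

\begin{proof}
\emph{Lower bound.} For $r=0$ this follows from Proposition \ref{row}. For $r\geq1$, take $k-1$ meridians that join $F_1$ to the other $F_i$, and one more meridian that cuts off a handlebody $V$ of genus $r$ attached to $F_1$. As in \eqref{stab}, the subgroup of $K$ fixing these curves and their sides is an extension of
\[ P_k(F_1)\times\prod_{i>1}\pi_1F_i\times\Mod(V,\mathrm{point}) \]
by $\Z^k$. By (PW) it is a virtual duality group of dimension
\[ k+(2k-1-k_0)+(4r-3)=d+r-1 . \]

\emph{Upper bound.} We argue by induction on the rank of $H_1(F)$. If every $F_i$ is a disc, then $K$ is a handlebody group with $k$ marked discs, and the formula is (PW). The one case outside (PW) is the annulus, where $K=\Z$ and $d=1$.

Otherwise choose an arc $a\subset F_1$ such that $F_1\setminus a$ is connected. Choose disjoint intervals $J_0,J_1\subset\partial F_1$ around its endpoints. Through the vertical boundary we also regard them as intervals in $\partial\Sigma$. A \emph{lift} of $a$ is an isotopy class of embedded arcs in $\Sigma$ from $J_0$ to $J_1$ that are homotopic to $a$ in $C$, the ends moving in $J_0\times[0,1]$ and $J_1\times[0,1]$.

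Let $X$ be the complex whose simplices are the nonempty sets of disjoint lifts that are disjoint from some simple multicurve. The group $K$ acts on $X$. It fixes a simplex pointwise whenever it preserves it, because disjoint lifts are ordered along $J_0$.

Let $\alpha$ be a simplex with $j$ lifts, disjoint from a simple multicurve $\sigma$. The lifts lie in the piece of $\sigma$ that caps off to $F_1$. Since $F_1$ is $\pi_1$-injective, they are parallel to $a$ in $F_1$. Cutting $C$ along the corresponding vertical rectangles gives bordered compression bodies $C_1,\dots,C_s$ on the components $\Sigma_1,\dots,\Sigma_s$ of $\Sigma$ cut along $\alpha$. Their inner boundaries are obtained from $F$ by replacing $F_1$ with $F_1\setminus a$ and $j-1$ discs.

The group $\pi_1C$ is the fundamental group of a graph of groups with vertex groups $\pi_1C_t$ and trivial edge groups. Hence a multicurve disjoint from $\alpha$ is simple for $C$ if and only if it is simple in every $C_t$. Also, the mapping class group of $F$ cut along arcs injects into $Q$. The stabilizer of $\alpha$ is therefore
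\[ K_\alpha=\prod_tK(C_t). \]

We claim that $X$ is contractible. Let $R\subset X\times\Sim(C)$ be the set of disjoint pairs, which is closed downwards. Its fibre over $\alpha$ is $\prod_t\Sim(C_t)$, and this is contractible by Proposition \ref{simple}. Its fibre over $\sigma$ is the complex of arcs in $F_1$ with holes that become isotopic to $a$ when the holes are capped. This is contractible by Lemma \ref{parallel}. By (P2), $X\simeq\Sim(C)$, which proves the claim.

It follows from the equivariant spectral sequence that
\begin{equation}\label{quillen}
\cd K\leq\max_\alpha\,(\cd K_\alpha+j-1).
\end{equation}

Let $r_t$, $k_t$, $k_{0,t}$ be the invariants of $C_t$. Put $\epsilon=1$ if $F_1\setminus a$ is a disc, and $\epsilon=0$ otherwise. The dual graphs of $\sigma$ in the $\Sigma_t$ arise from the dual graph of $\sigma$ in $\Sigma$ by splitting one vertex into $j$ vertices. Together with \eqref{count}, this gives
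\[ \sum_t(r_t+k_t-1)=r+k-1,\qquad\sum_tr_t\leq r,\qquad\sum_tk_{0,t}=k_0+j-1+\epsilon . \]

If $\Sigma_t$ is not a disc, the inductive hypothesis gives
\[ \cd K(C_t)\leq3(r_t+k_t-1)-k_{0,t}+(r_t-1)^+ . \]
If $\Sigma_t$ is a disc, the left side is $0$ and the right side is $-1$. Such a disc cannot be a rectangle between two consecutive lifts, since the lifts are not isotopic. So it corresponds to $F_1\setminus a$. It thus occurs at most once, and only when $\epsilon=1$.

Adding up, and using $\sum_t(r_t-1)^+\leq(r-1)^+$, we find
\[ \cd K_\alpha\leq d-(j-1)+(r-1)^+ . \]
With \eqref{quillen}, this completes the induction.
\end{proof}

\begin{exm}\label{example}
Let $F$ be an annulus and $r=2$. Then $C$ is a handlebody of genus three, and $K$ is its mapping class group relative to an annular neighbourhood of a primitive curve in $\partial C$. Here $d=6$. Both $H^6(K;\Z K)$ and $H^7(K;\Z K)$ are nonzero.
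\end{exm}

It remains to pass from $K$ to $\Gamma(C)$.

\begin{thm}\label{main2}
Let $C$ be a bordered compression body on a stable surface $\Sigma$ which is not a disc. Suppose that $\Sigma$ has genus $g$ and $b\geq1$ boundary circles, $f$ of them free. Put
\[ \lambda=4g+2b-f-k_+-r-3,\qquad\nu=\lambda+(r-1)^+ . \]
Then $\Gamma=\Gamma(C)$ is virtually of type FP, its virtual cohomological dimension is $\nu$, and $H^i(\Gamma;\Z\Gamma)=0$ for $i<\lambda$. If some component of $F$ is not a disc, then $H^\lambda(\Gamma;\Z\Gamma)\neq0$.

The group $\Gamma$ is a virtual duality group if and only if $r\leq1$ or every component of $F$ is a disc.
\end{thm}

\begin{proof}
By (H), $Q$ is a duality group whose dualizing module $D$ is free abelian and nonzero. Let $F_i$ have genus $g_i$ and $b_i$ boundary circles. For a disc, the expression $2b_i-3$ in (H) equals $-1$ instead of $0$. Since $\sum g_i=g-r$ and $\sum b_i=b$, we get
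\[ \cd Q=\sum_i(4g_i+2b_i-4)+(k-k_+)+k_0, \]
and so $\cd Q+d=\lambda+f$.

Since $K$ is of type FP, the $Q$-module $H^i(K;\Z\Gamma_\partial)$ is induced from the abelian group $H^i(K;\Z K)$. The Lyndon--Hochschild--Serre spectral sequence of \eqref{KQ} therefore gives
\[ H^{i+\cd Q}(\Gamma_\partial;\Z\Gamma_\partial)\cong D\otimes H^i(K;\Z K). \]

The twists around the free circles generate a central subgroup $\Z^f\subset\Gamma_\partial$, and the quotient $\Gamma'$ has finite index in $\Gamma$. The group $\Gamma'$ is of type $\mathrm{FP}_\infty$ because $\Gamma_\partial$ and $\Z^f$ are. It has finite virtual cohomological dimension because it lies in $\Mod(\Sigma)$. So $\Gamma$ is virtually of type FP. The spectral sequence of this central extension gives $H^{i+f}(\Gamma_\partial;\Z\Gamma_\partial)\cong H^i(\Gamma';\Z\Gamma')$. Altogether,
\[ H^{\lambda+i}(\Gamma;\Z\Gamma)\cong D\otimes H^{d+i}(K;\Z K)\qquad\text{for all } i . \]

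The statements about $\lambda$ and $\nu$ now follow from Propositions \ref{row}, \ref{class} and \ref{dimension}.

If $r\leq1$, then $\lambda=\nu$, and the only nonzero cohomology group is torsion-free by Proposition \ref{row}. So $\Gamma$ is a virtual duality group. If every component of $F$ is a disc, then $K$ is a duality group by (PW), or is $\Z$, and again $\Gamma$ is a virtual duality group. In all remaining cases $H^\lambda$ and $H^\nu$ are both nonzero and $\lambda<\nu$.
\end{proof}

Theorems \ref{main1} and \ref{main2} give the theorem of the Introduction. The two cases of part (3) left out of Theorem \ref{main2} are immediate: the group is trivial when $\Sigma$ is a disc, and it is a handlebody group covered by (PW) when $\Sigma$ is closed.

We have not determined $H^i(\Gamma;\Z\Gamma)$ for $\lambda<i<\nu$. By \eqref{ss}, this amounts to computing the cohomology of a single complex of decorated two-coloured graphs. It would be interesting to describe that cohomology by generators, as \cite{Hoe} does for the complex of partially planar trees.

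\appendix
\section{Parallel arcs in a surface with holes}

The proof below adapts to arcs the argument that Kent, Leininger and Schleimer \cite{KLS} give for curves.

\begin{lem}\label{parallel}
Let $a$ be a properly embedded arc in a connected surface $F$, joining two disjoint boundary intervals $J_0$ and $J_1$. Let $P$ be obtained from $F$ by making $m$ holes. Let $X(P)$ be the complex of nonempty sets of disjoint, pairwise non-isotopic arcs in $P$ from $J_0$ to $J_1$ that are isotopic to $a$ in $F$. Then $X(P)$ is contractible.
\end{lem}

\begin{proof}
If $m=0$, the complex is a point. Otherwise regard the last hole as a marked point $z$ in a surface $P'$ with $m-1$ holes. Forgetting $z$ gives a simplicial map $\Pi\colon X(P)\to X(P')$. By induction it is enough to prove that $\Pi$ is an equivalence.

Let $\alpha$ be a simplex of $X(P')$. Discarding the arcs that do not lie over $\alpha$ retracts $\Pi^{-1}(X(P')_{\geq\alpha})$ onto the poset $\Pi^{-1}(\alpha)$. By (P1), it suffices to show that this poset is contractible.

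The preimage of $\alpha$ cuts the universal cover of $P'$ into simply connected regions. Their dual graph is a tree $T$. Fix a lift $\tilde z$ of $z$, and let $\beta\in\Pi^{-1}(\alpha)$.

Two arcs of $\beta$ become isotopic in $P'$ only if they bound a rectangle containing $z$, and this can happen for at most one pair. So an ambient isotopy of $P'$ carries $\beta$ either to $\alpha$, or to $\alpha$ with one arc doubled around the image of $z$. The lifted isotopy carries $\tilde z$ into a region in the first case, and into a thin rectangle in the second. This selects a vertex or an edge of $T$. The selection is determined by the side of each lifted arc of $\beta$ on which $\tilde z$ lies, so it does not depend on any choices.

Conversely, take a vertex or an edge of $T$, doubling the corresponding arc of $\alpha$ in the case of an edge. Join $\tilde z$ by a path to the corresponding region or thin rectangle. Push $z$ along the image of this path by an ambient isotopy, and pull the arcs back by that isotopy. Two such paths differ, up to homotopy, by a path inside the region or rectangle. So the resulting system $\beta$ is well defined.

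The two constructions are mutually inverse. Deleting one of the two doubled arcs corresponds to passing from an edge of $T$ to one of its endpoints. Thus $\Pi^{-1}(\alpha)$ is the poset of cells of the tree $T$, which is contractible.
\end{proof}

\end{document}
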